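\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{BD}{Decoupling theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Small caps for the moment curve in $\R^4$]
{A short proof of small cap decoupling\\ for the moment curve in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Glidewell's small cap estimate for the moment curve
in $\R^4$, in its full range. The only non-elementary input is the
Bourgain--Demeter $L^6$ decoupling for the parabola and the cone. The proof
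uses no wave packets, no pruning, no small cap theorem and no decoupling
theorem for the cubic moment curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Phi(t)=(t,t^2,t^3,t^4)$. For $R\ge1$ and $\frac13\le\beta\le\frac12$,
let $\mathcal M^4(R^\beta,R)$ be the set of $\xi\in\R^4$ with
$\frac12\le\xi_1\le1$ and
\[
|\xi_2-\xi_1^2|\le R^{-2\beta},\quad
|\xi_3-3\xi_1\xi_2+2\xi_1^3|\le R^{-1},\quad
|\xi_4+4\xi_1\xi_3-9\xi_2^2+4\xi_1^4|\le R^{-1}.
\]
Cut it into caps $\gamma$ by the conditions
$\ell R^{-\beta}\le\xi_1<(\ell+1)R^{-\beta}$, $\ell\in\mathbb Z$, and let
$F_\gamma$ be the Fourier projection of $F$ to $\gamma$. The following is the
main theorem of Glidewell \cite[Theorem 1.2]{G}.

\begin{theorem}\label{main}
Let $0<\alpha\le\beta$ and suppose that $p=6+2(\alpha+1)/\beta\ge11$. Let $F$
be a Schwartz function with $\widehat F$ supported in
$\mathcal M^4(R^\beta,R)$ and $\|F_\gamma\|_\infty\le1$ for all $\gamma$. Then
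for every axis-parallel $R\times R\times R\times R^\alpha$ box $\Omega$ and
every $\varepsilon>0$,
\[
\int_\Omega|F|^p\le C_\varepsilon R^{\beta p/2+\varepsilon}|\Omega|.
\]
\end{theorem}

\subsection*{Previous work}
Small cap decoupling was introduced by Demeter, Guth and Wang \cite{DGW}. For
the moment curve in $\R^3$ it was established by Guth and Maldague \cite{GM}
and by Maldague and Oh \cite{MO}. At $p=12$, Theorem~\ref{main} gives
exponential sum estimates conjectured by Demeter \cite{D}, which connect the
cubic Vinogradov mean value theorem to an estimate of Bourgain \cite{B}. Fang,
Fang, Guo and He \cite{FFGH} use Theorem~\ref{main} as an input to prove
Demeter's conjecture for unweighted quartic Weyl sums for all $11\le p\le12$.
Jeong and Oh \cite{JO} prove small cap decoupling in all dimensions $n\ge4$
for caps thickened in the last coordinate only, which in $\R^4$ corresponds to
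the edge $\beta=\frac13$. Their proof uses pruning and the sharp square
function estimates for moment curves.

To my knowledge, the only proof of Theorem~\ref{main} in its full range is the
one in \cite{G}. It prunes wave packets iteratively through all scales. It
quotes multilinear restriction, decoupling for the parabola and the cone
\cite{BD}, decoupling for the cubic moment curve \cite{BDG}, and small cap
decoupling for the cone \cite{GMcone}. The last of these rests on a
strengthening of the wave envelope estimate of Guth, Wang and Zhang
\cite{GWZ}.

\subsection*{What is new}
We prove Theorem~\ref{main} from \cite{BD} alone. There are three
simplifications.
\begin{enumerate}
\item \emph{No pruning.} We replace the square function $\sum_\tau|f_\tau|^2$
by $\sum_\tau\min(|f_\tau|^2,T|f_\tau|)$. Since $u\mapsto\min(u,T\sqrt u)$ is
concave and subadditive, this sum still satisfies a high--low inequality. It
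gives the same gain as pruning, but $f$ is not modified from scale to scale.
\item \emph{No small cap input.} The high part is estimated in $L^6$ at every
scale, by ordinary cone decoupling and orthogonality. This suffices for
$p\ge11$. The calculation with scale-dependent exponents in
\cite[\S\S7--8]{G} reduces to two geometric means.
\item \emph{A scale-invariant statement.} We prove a more general estimate,
Theorem~\ref{general}, whose hypotheses are preserved by rescaling. The
reduction to the broad case is then immediate, and the case $p=12$ takes the
place of \cite{BDG}. One application of Plancherel's theorem gives all the
multilinear estimates.
\end{enumerate}
The extra generality also extends the exponential sum estimates of \cite{G};
see Corollary~\ref{sums}.

The framework is not new. The broad--narrow reduction is due to Bourgain and
Guth \cite{BG}, and the high--low stopping time to Guth, Maldague and Wang
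\cite{GMW}. Applying cone decoupling to the high part is an idea of \cite{GM},
where the use of decoupling at this step is credited to Hong Wang; it is also
used in \cite{G,JO}. The orthogonality step is the flat decoupling of
\cite{DGW}. The use of both trilinear and quadrilinear estimates follows
\cite{G}. The function $\min(a^2,Ta)$ is familiar from the interpolation of
$\ell^1$ and $\ell^2$, and is comparable to Huber's loss function.

\section{A scale-invariant statement}

Write $\spec g$ for the support of $\widehat g$, and
$\Box(c_1,\dots,c_4)=\{u\in\R^4:|u_j|\le c_j\text{ for all }j\}$. Fix a
Schwartz function $\psi\ge0$ with $\psi\ge1$ on $[-1,1]^4$ and
$\spec\psi\subset[-1,1]^4$. Let $M_t$ be the lower triangular matrix with
columns $\Phi^{(j)}(t)/j!$, that is, with entries $\binom ijt^{i-j}$. The
binomial theorem gives
\begin{equation}\label{group}
\Phi(t+s)=\Phi(t)+M_t\Phi(s),\qquad M_{t+s}=M_tM_s.
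\end{equation}
Here is the one result that we quote.

\begin{BD}[{\cite[Theorems 1.1 and 1.2]{BD}}]
Let $0<\delta\le1$, let $t_j\in[0,1]$ be $\delta$-separated, and let
$g_j\in L^1(\R^4)$ have compact spectra. Suppose that, for some $C,\rho>0$,
one of the following holds for all $j$:
\begin{align}
\spec g_j&\subset\Phi(t_j)+M_{t_j}\{u:|u_1|\le C\delta,\ |u_2|\le C\delta^2\},
\tag{P}\\
\spec g_j&\subset M_{t_j}\{u:\rho\le|u_1|\le4\rho,\ |u_2|\le C\rho\delta,\
|u_3|\le C\rho\delta^2\}.\tag{C}
\end{align}
Then $\|\sum_jg_j\|_6\le C'\delta^{-\varepsilon}(\sum_j\|g_j\|_6^2)^{1/2}$,
where $C'$ depends only on $C$ and $\varepsilon>0$.
\end{BD}

The sets in (P) are cylinders over the usual caps of the parabola. Those in
(C) are cylinders over the usual planks of the cone $4\xi_1\xi_3=3\xi_2^2$,
dilated by $\rho$. The extra variables are handled by Fubini's theorem and
Minkowski's inequality.

Let $K\ge8$ and $J\ge0$ be integers, let $A\ge1$, and suppose that
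\[
N=K^J,\qquad 0<S\le\min(N,R),\qquad R\le N^3.
\]
We now allow $R$ and $S$ to be less than $1$. For $r\ge1$ put
\[
Q_r=\Box(r^{-1},\,r^{-2},\,r^{-3}+R^{-1},\,r^{-4}+S^{-1}).
\]

\begin{theorem}\label{general}
Let $f=\sum_{0\le n<N}f_n$, where the $f_n$ are Schwartz functions with
\[
\spec f_n\subset\Phi(n/N)+AM_{n/N}Q_N,\qquad\|f_n\|_\infty\le1,\qquad
\|f_n\|_6^6\le V.
\]
Then for $11\le p\le14$, with an absolute constant $C_0$,
\[
\int_{\R^4}|f|^p\le C_{J,A}K^{C_0}\Big(N^{p/2}+\frac{N^{p-3}}{R(1+S)}\Big)V.
\]
\end{theorem}

From now on $C$ and the constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend
only on $J$ and $A$. The symbol $\lessapprox$ allows, in addition, a power of
$K$ with an \emph{absolute} exponent. Thus $\log N\lessapprox1$. Taking
$\varepsilon=1/J$, decoupling at any scale $\delta\ge1/N$ costs
$\lessapprox1$. Since $S\le R$,
\begin{equation}\label{shift}
\Phi(s)\in CQ_r\quad\text{and}\quad M_sQ_r\subset CQ_r
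\qquad\text{if }|s|\lesssim1/r.
\end{equation}

\begin{proof}[Theorem~\ref{general} implies Theorem~\ref{main}]
Fix $J\ge1$. Put $N_0=R^\beta$, $S=R^\alpha$ and
$K=\max(8,\lceil N_0^{1/J}\rceil)$. Then $N_0\le N\lesssim N_0$ and
$N_0^2\le R\le N_0^3$ and $S\le N_0$. Write a point
$\xi\in\mathcal M^4(R^\beta,R)$ as $\Phi(t)+M_tu$ with $t=\xi_1$, so that
$u_1=0$. The three defining inequalities become
\[
|u_2|\le N_0^{-2},\qquad|u_3|\le R^{-1},\qquad|u_4+8tu_3-9u_2^2|\le R^{-1}.
\]
Hence $u\in CQ_N$. Translate and dilate $\psi$ to get $\psi_\Omega$ with
$\psi_\Omega\ge1$ on $\Omega$, $\|\psi_\Omega\|_6^6\sim|\Omega|$ and
\[
\spec\psi_\Omega\subset\Box(R^{-1},R^{-1},R^{-1},S^{-1})\subset CM_tQ_N
\qquad(0\le t\le1).
\]
To the cap $\gamma$ with index $\ell<N_0$ attach $n=\lfloor\ell N/N_0\rfloor$.
Different caps get different $n$. Put
$f_n=\psi_\Omega F_\gamma/\|\psi\|_\infty$, and $f_n=0$ for the unused $n$.
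On $\gamma$ we have $|t-n/N|\lesssim1/N$. So by \eqref{group} and
\eqref{shift}, Theorem~\ref{general} applies with $A=A(J)$ and
$V\sim|\Omega|$. Here $p\le14$ and $RS=N_0^{p/2-3}$, and therefore
$\int_\Omega|F|^p\lesssim R^{C_0/J}N_0^{p/2}|\Omega|$. Take
$J>C_0/\varepsilon$.
\end{proof}

We prove Theorem~\ref{general} first for $p\le12$ and then for $p>12$. The two
arguments are identical until the last paragraph of Section~\ref{sec:broad},
where the second uses the result for $p=12$.

\section{Reduction to a broad estimate}

For $0\le k\le J$ and $r=K^k$, let $\I_k$ be the partition of $[0,1)$ into
intervals $\tau=[t_\tau,t_\tau+1/r)$. Put
\[
f_\tau=\sum_{n/N\in\tau}f_n,\qquad P_\tau=M_{t_\tau}Q_r.
\]
By \eqref{group} and \eqref{shift},
\begin{equation}\label{nest}
\spec f_\tau\subset\Phi(t_\tau)+CP_\tau,\qquad
P_{\tau'}\subset CP_\tau\quad\text{if }\tau'\subset\tau.
\end{equation}
The triangle inequality and decoupling (P) with $\delta=1/N$ give
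\begin{equation}\label{L6}
\|f_\tau\|_\infty\le N/r,\qquad\|f_\tau\|_6^6\lessapprox(N/r)^3V.
\end{equation}

Let $\Delta=\diag(r,r^2,r^3,r^4)$, so that $\Delta\Phi(s)=\Phi(rs)$ and
$\Delta M_s=M_{rs}\Delta$. The frequency map
$\xi\mapsto\Delta M_{t_\tau}^{-1}(\xi-\Phi(t_\tau))$ corresponds to a
modulation and a linear change of the variable $x$. It turns the $f_n$ with
$n/N\in\tau$ into a family as in Theorem~\ref{general}, with parameters
$(N/r,R/r^3,S/r^4)$ and the same $K$ and $A$. It multiplies $V$ and all
integrals by the same Jacobian. So Theorem~\ref{general}, with $J-k$ in place
of $J$, implies
\begin{equation}\label{rescale}
\int|f_\tau|^p\le C_{J-k,A}K^{C_0}
\Big((N/r)^{p/2}+\frac{r^3(N/r)^{p-3}}{R(1+S/r^4)}\Big)V.
\end{equation}

\begin{proposition}\label{broad}
Let $J\ge1$, and let $\sigma_1,\dots,\sigma_4\in\I_1$ be distinct and pairwise
non-adjacent. For $1\le L\le N$ put $\lambda=(LN)^{1/2}$ and
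$U=\{x:\min_i|f_{\sigma_i}(x)|>\lambda\}$. Then for $11\le p\le14$,
\[
|U|\lessapprox\big(L^{-p/2}+W(N/L)^{p/2}\big)V,
\qquad\text{where }W=\frac1{N^3R(1+S)}.
\]
\end{proposition}

\begin{proof}[Proposition~\ref{broad} implies Theorem~\ref{general} for the
same $p$]
We induct on $J$; the case $J=0$ is trivial. At any point, the seven intervals
$\sigma\in\I_1$ with the largest $|f_\sigma|$ include four pairwise
non-adjacent ones. Hence
\[
|f|^p\lesssim\sum_{\sigma\in\I_1}|f_\sigma|^p
+K^p\sum_{\sigma_1,\dots,\sigma_4}\min_i|f_{\sigma_i}|^p,
\]
where the last sum has at most $K^4$ terms, each as in the proposition. Each
minimum is at most $N$. Use \eqref{L6} where it is at most $N^{1/2}$, and the
proposition with dyadic $L$ elsewhere. This bounds the integral of the second
term by $CK^{C_0}(N^{p/2}+WN^p)V$ with an absolute exponent, which we take as
the definition of $C_0$. By the induction hypothesis \eqref{rescale} with
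$r=K$, the first term has integral at most
\[
C_{J-1,A}K^{C_0}\big(K^{1-p/2}N^{p/2}+K^{11-p}WN^p\big)V.
\]
Since $p\ge11$, the induction closes.
\end{proof}

\section{The truncated square function}

For $\tau\in\I_k$ put $\jb y_\tau=1+\sup_{\xi\in P_\tau}|y\cdot\xi|$. Note
that $|P_\tau|\int\jb y_\tau^{-5}\,dy$ is a finite absolute constant. Define
the local amplitude $a_\tau\ge0$ of $f_\tau$ by
\[
a_\tau(x)^2=|P_\tau|\int|f_\tau(x-y)|^2\jb y_\tau^{-m_k}\,dy,
\qquad m_k=5(J+1-k).
\]
Then
\begin{equation}\label{amp}
|f_\tau|\lesssim a_\tau,\qquad
\|a_\tau\|_q\lesssim\|f_\tau\|_q\quad(2\le q\le\infty),\qquad
a_\tau(x+y)^2\le\jb y_\tau^{m_k}a_\tau(x)^2.
\end{equation}
Indeed, by \eqref{nest}, $f_\tau$ is reproduced by convolution with a kernel
of size $O(|P_\tau|\jb y_\tau^{-m_k})$, so Cauchy--Schwarz gives the first
bound. The second is Young's inequality. The third follows from
$\jb{y+z}_\tau\le\jb y_\tau\jb z_\tau$.

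Given $T>0$, define
\[
\varphi(u)=\min(u,T\sqrt u),\qquad h_\tau=\varphi(a_\tau^2),\qquad
G_k=\sum_{\tau\in\I_k}h_\tau.
\]
The function $\varphi$ is increasing and concave, with $\varphi(0)=0$. So it
is subadditive, and $\varphi(cu)\le c\varphi(u)$ for $c\ge1$. In particular,
\begin{equation}\label{slow}
h_\tau(x+y)\le\jb y_\tau^{m_k}h_\tau(x).
\end{equation}

\begin{lemma}\label{highlow}
Let $1\le k<J$ and $r=K^k$. There is a function $H_k$ such that, with
constants independent of $T$,
\[
G_k\lesssim G_{k+1}+|H_k|\qquad\text{and}\qquad
\Big(1+\frac rR\Big)\|H_k\|_6^6\lessapprox
r^2\Big(1+\frac{r^3}R\Big)\sum_{\tau\in\I_k}\|h_\tau\|_6^6.
\]
\end{lemma}

\begin{proof}
Let $\psi_\tau$ be the $L^1$-normalized linear rescaling of $\psi$ that
corresponds to mapping $[-1,1]^4$ onto $P_\tau$ in frequency space. By
\eqref{slow}, $h_\tau*\psi_\tau\sim h_\tau$. Fix a Schwartz function $\eta$ on
$\R$ with $\widehat\eta=1$ on $[-1,1]$ and $\spec\eta\subset[-2,2]$. Let
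$v=(Kr,0,0,0)$, and let $Eg(x)=\int g(x-sv)\eta(s)\,ds$. This is the Fourier
multiplier $\widehat\eta(Kr\xi_1)$. Set
\[
H_k=\sum_{\tau\in\I_k}(1-E)(h_\tau*\psi_\tau),\quad\text{so that}\quad
G_k(x)\lesssim|H_k(x)|+\sum_{\tau\in\I_k}\int h_\tau(x-sv)|\eta(s)|\,ds.
\]

\emph{The low part.} Fix a Schwartz function $\omega\ge|\eta|$ with
$\spec\omega\subset[-1,1]$. (Sum the integer translates of a nonnegative
band-limited bump with rapidly decreasing coefficients.) Let $\theta$ range
over the intervals of $\I_{k+1}$ inside $\tau$. The functions
$s\mapsto f_\theta(x-sv)$ have spectra within $O(1)$ of the distinct integers
$-Krt_\theta$. So each is orthogonal in $L^2(\omega)$ to all but $O(1)$ of the
others. As $\jb{sv}_\theta=1+|s|$, we get from \eqref{amp} that
\[
\int|f_\tau(x-sv)|^2\omega(s)\,ds
\lesssim\sum_\theta\int|f_\theta(x-sv)|^2\omega(s)\,ds
\lesssim\sum_\theta a_\theta(x)^2.
\]
Convolve this inequality with $|P_\tau|\jb\cdot_\tau^{-m_k}$. By \eqref{nest}
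and \eqref{amp}, $a_\theta(x-y)^2\lesssim\jb y_\tau^{m_k-5}a_\theta(x)^2$, so
the result is
\[
\int a_\tau(x-sv)^2\omega(s)\,ds\lesssim\sum_\theta a_\theta(x)^2.
\]
Now Jensen's inequality and subadditivity give
\[
\int h_\tau(x-sv)\omega(s)\,ds
\lesssim\varphi\Big(\sum_\theta a_\theta(x)^2\Big)\le\sum_\theta h_\theta(x).
\]
Summing over $\tau$ proves the first assertion.

\emph{The high part.} On $P_\tau$ we have $|\xi_1|\le1/r$, and hence
\[
1-\widehat\eta(Kr\xi_1)=\sum_\rho
\Big(\widehat\eta\Big(\frac{\xi_1}{2\rho}\Big)
-\widehat\eta\Big(\frac{\xi_1}\rho\Big)\Big),
\qquad\rho=\frac{2^i}{Kr},\quad0\le i\le\log_2K.
\]
Thus $H_k$ is a sum of $O(\log K)$ functions $\sum_\tau h_\tau*\kappa_\tau$,
where
\[
\|\kappa_\tau\|_1\lesssim1,\qquad
\spec\kappa_\tau\subset M_{t_\tau}\{u\in Q_r:\rho\le|u_1|\le4\rho\}.
\]
Fix one of them, and put
\[
\delta=\min\big(1,K(r^{-2}+r/R)^{1/2}\big),\qquad
g_j=\sum_{j\delta\le t_\tau<(j+1)\delta}h_\tau*\kappa_\tau.
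\]
Each $g_j$ has at most $2r\delta$ terms. On $\spec\kappa_\tau$ we have
$|\xi_2/(2\xi_1)-t_\tau|=|u_2/(2u_1)|\le K/r$, so these spectra overlap $O(K)$
times. The linear map $(h_\tau)\mapsto g_j$ therefore has norm $O(K^{1/2})$
from $\ell^2(L^2)$ to $L^2$, and norm $O(r\delta)$ from
$\ell^\infty(L^\infty)$ to $L^\infty$. By the Riesz--Thorin theorem,
\[
\|g_j\|_6^6\lesssim
K(r\delta)^4\sum_{j\delta\le t_\tau<(j+1)\delta}\|h_\tau\|_6^6.
\]
If $\delta=1$, there is only one $g_j$. Otherwise $r^{-2}\le\rho\delta$ and
$r^{-3}+R^{-1}\le\rho\delta^2$. Writing $M_{t_\tau}=M_{j\delta}M_s$ with
$0\le s<\delta$, we see that the $g_j$ then satisfy (C) with $t_j=j\delta$ and
$C=16$. In either case, decoupling and H\"older's inequality give
\[
\Big\|\sum_jg_j\Big\|_6^6\lessapprox\delta^{-2}\sum_j\|g_j\|_6^6
\lessapprox r^4\delta^2\sum_\tau\|h_\tau\|_6^6.
\]
Finally, $(1+r/R)\delta^2\le\delta^2+r/R\le2K^2r^{-2}(1+r^3/R)$.
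\end{proof}

\section{Proof of Proposition~\ref{broad}}\label{sec:broad}

\subsection*{Step 1: choosing a scale}
Let $D$ be a large constant depending only on $J$ and $A$. It is chosen to
dominate the constants of the previous section, which do not depend on $T$. If
$L\le D^{J+1}$, then \eqref{L6} and Chebyshev's inequality give
$|U|\lessapprox V$, which suffices. Otherwise put
\[
\Theta_k=D^{J+1-k}N,\qquad T=\Theta_0/\lambda<\lambda.
\]
By \eqref{amp}, $G_J\lesssim N$ everywhere, and
$G_1\gtrsim\varphi(\lambda^2)=D\Theta_1$ on $U$. So for large $D$ we have
$G_J\le\Theta_J$ and $G_1>\Theta_1$ on $U$. Thus $U$ is covered by the sets
\[
U_k=\{x\in U:G_k(x)>\Theta_k,\ G_{k+1}(x)\le\Theta_{k+1}\},\qquad1\le k<J.
\]
It suffices to bound one $|U_k|$. Let $r=K^k$ and
\[
\Lambda=\diag(r^{-1},\,r^{-1},\,r^{-1}+R^{-1},\,r^{-1}+S^{-1}),\qquad
B^*=\Lambda[-1,1]^4.
\]
Tile $\R^4$ by translates $B$ of $\Lambda^{-1}[0,1)^4$. For
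$\tau\in\I_k\cup\I_{k+1}$ we have $P_\tau\subset CB^*$, since $S\le R$. Hence
$\jb y_\tau\lesssim1+|\Lambda y|$, and $a_\tau$ and $h_\tau$ vary by at most a
constant factor on each $B$.

If $B$ meets $U_k$, it follows that $G_k\gtrsim D\Theta_{k+1}$ and
$G_{k+1}\lesssim\Theta_{k+1}$ throughout $B$. For large $D$,
Lemma~\ref{highlow} forces $|H_k|\ge N$ on $B$. Therefore
\begin{equation}\label{count}
\sum_{B:\,B\cap U_k\ne\emptyset}|B|\le N^{-6}\|H_k\|_6^6.
\end{equation}

\subsection*{Step 2: inside one box}
Let $B$ contain a point $x_0\in U_k$. We claim that
\begin{equation}\label{local}
|U\cap B|\lessapprox\mu_dL^{-d}|B|\quad(d=3,4),\qquad
\mu_3=1+\frac rR,\quad\mu_4=\Big(1+\frac rR\Big)\Big(1+\frac rS\Big).
\end{equation}
Call $\theta\in\I_{k+1}$ \emph{heavy} if $a_\theta(x_0)>T$, and \emph{light}
otherwise. The inequality $G_{k+1}(x_0)\le\Theta_{k+1}$ gives
\[
\sum_{\theta\text{ heavy}}a_\theta(x_0)\le\frac{\Theta_{k+1}}T\le\frac\lambda D,
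\qquad\sum_{\theta\text{ light}}a_\theta(x_0)^2\le\Theta_{k+1}.
\]
For large $D$, the first bound implies
$\sum_{\theta\text{ heavy}}|f_\theta|\le\lambda/2$ on $B$. This fixes $D$, and
from now on $\Theta_0\sim\Theta_{k+1}\sim N$. If $F_i$ is the sum of the
$f_\theta$ over light $\theta\subset\sigma_i$, then $|F_i|\ge\lambda/2$ on
$U\cap B$.

Put $\psi_B(x)=\psi(\Lambda(x-x_0))$ and expand $\psi_BF_1\cdots F_d$ into
terms $\psi_Bf_{\theta_1}\cdots f_{\theta_d}$. By \eqref{amp}, each term has
squared $L^2$ norm $\lesssim|B|\prod_ia_{\theta_i}(x_0)^2$. By \eqref{nest},
its spectrum lies in $\sum_i\Phi(t_{\theta_i})+CB^*$.

These spectra overlap $\lessapprox\mu_d$ times. To see this, suppose that two
tuples $(t_i),(t_i')\in\sigma_1\times\dots\times\sigma_d$ have the same first
$d$ power sums up to $O(1/r)$. By Newton's identities, the coefficients of
$\prod_j(z-t_j)$ and $\prod_j(z-t_j')$ agree up to $O(1/r)$. Put $z=t_i$.
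Since $|t_i-t_j'|\ge1/K$ for $j\ne i$, we get $|t_i-t_i'|\lesssim K^3/r$. So
the first $d$ coordinates of $\sum_i\Phi(t_{\theta_i})$ lie in a given cube of
side $1/r$ for only $O(K^{16})$ tuples $(\theta_i)$. The projection of $CB^*$
to these coordinates is covered by $O(\mu_d)$ such cubes, which proves the
overlap bound.

Plancherel's theorem now gives
\[
(\lambda/2)^{2d}|U\cap B|\le\int|\psi_BF_1\cdots F_d|^2
\lessapprox\mu_d|B|\Big(\sum_{\theta\text{ light}}a_\theta(x_0)^2\Big)^d
\lesssim\mu_d|B|N^d.
\]
This is \eqref{local}, because $\lambda^2=LN$.

\subsection*{Step 3: the exponents}
Combining \eqref{count}, \eqref{local} and Lemma~\ref{highlow}, we get
$|U_k|\lessapprox XYV$, where
\[
X=\min\Big(L^{-3},\,L^{-4}\Big(1+\frac rS\Big)\Big),\qquad
Y=\frac{r^3}{N^6V}\Big(1+\frac{r^3}R\Big)\max_{\tau\in\I_k}\|h_\tau\|_6^6.
\]
We must show that $XY\lessapprox L^{-p/2}+W(N/L)^{p/2}$. Since
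$\min(L,r/S)\le(L+r)/(1+S)$,
\begin{equation}\label{X}
X\le L^{-4}\Big(1+\frac{L+r}{1+S}\Big)\le\frac{4NL^{-4}}{1+S}.
\end{equation}
The two halves of the truncation give two bounds for $Y$. First,
$h_\tau\le Ta_\tau$ with $T^2\sim N/L$, so \eqref{amp} and \eqref{L6} give
\begin{equation}\label{Y1}
Y\lessapprox L^{-3}(1+r^3/R).
\end{equation}
Second, $h_\tau\le a_\tau^2$, so
$\|h_\tau\|_6^6\lesssim\|f_\tau\|_{12}^{12}$.

\smallskip
\emph{Suppose $r^3\ge R$.} By \eqref{L6},
$\|f_\tau\|_{12}^{12}\lessapprox(N/r)^9V$, so $Y\lessapprox N^3/(r^3R)$. The
geometric mean of this bound and \eqref{Y1} is $Y\lessapprox(N/L)^{3/2}/R$. By
\eqref{X}, and since $p\ge11$,
\[
XY\lessapprox W(N/L)^{11/2}\le W(N/L)^{p/2}.
\]

\emph{Suppose $r^3<R$.} Then $Y\lessapprox L^{-3}$, so $XY\lessapprox L^{-6}$.
This completes the proof of Proposition~\ref{broad}, and hence of
Theorem~\ref{general}, for $p\le12$.

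\smallskip
It remains to treat $r^3<R$ when $12<p\le14$. We may now use \eqref{rescale}
with exponent $12$. As $R\le N^3$, it gives
$\|f_\tau\|_{12}^{12}\lessapprox(N/r)^9(r^3/R)V$, so once more
$Y\lessapprox N^3/(r^3R)$. Take the geometric mean of this bound and
$Y\lessapprox L^{-3}$, with weights $\frac13$ and $\frac23$. We get
$rY\lessapprox L^{-2}(N^3/R)^{1/3}$, and therefore
$(L+r)Y\lessapprox L^{-2}N^3/R$. By the first inequality in \eqref{X},
\[
XY\lessapprox L^{-7}+W(N/L)^6\le L^{-p/2}+W(N/L)^{p/2}.
\]
This proves Proposition~\ref{broad}, Theorem~\ref{general} and
Theorem~\ref{main}. \qed

\section{Exponential sums}

\begin{corollary}\label{sums}
Let $0\le b\le1$ and $a\le3$, and suppose that $p=6+2(a+b)\ge11$. Let
$N_0\ge1$ be an integer and
$\Omega=[0,N_0]\times[0,N_0^2]\times[0,N_0^a]\times[0,N_0^b]$. If
$|c_\ell|\le1$, then
\[
\int_\Omega\Big|\sum_{0\le\ell<N_0}c_\ell\,
e^{2\pi ix\cdot\Phi(\ell/N_0)}\Big|^p\,dx
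\le C_\varepsilon N_0^{p/2+\varepsilon}|\Omega|.
\]
\end{corollary}

\begin{proof}
Put $R=N_0^a$ and $S=N_0^b$, and note that $a\ge\frac32$. By periodicity in
$x_1$ and $x_2$, we may replace $\Omega$ by
$[0,N_0^3]^2\times[0,R]\times[0,S]$. Choose $K$, $N$ and $\psi_\Omega$ as in
the deduction of Theorem~\ref{main}. Now
$\spec\psi_\Omega\subset\Box(N_0^{-3},N_0^{-3},R^{-1},S^{-1})\subset CM_tQ_N$
for $0\le t\le1$. So that deduction applies, with the terms of the sum in
place of the $F_\gamma$.
\end{proof}

For $a\ge2$ and $b>0$ this is \cite[Corollary 1.4]{G}. For $\frac32\le a<2$ it
was proved in \cite{FFGH} when $c_\ell$ is the indicator function of a
subinterval of $[N_0/2,N_0]$. For arbitrary bounded coefficients, that range
appears to be new.

\end{document}
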